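\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\BSA}{\widehat{BSA}}
\newcommand{\BSD}{\widehat{BSD}}
\newcommand{\nbhd}{\operatorname{Nb}}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Embeddings of 1-tangles and knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a nontrivial arc in a solid torus $V$. Taylor proved that, once an unknotted position of $V$ in $S^3$ is fixed, $\psi$ has at most two unknot closures, and that two such closures have wrapping index one. We show that the bound of two holds for all positions of $V$ together, twisted or knotted, unless an arc in $\partial V$ completes $\psi$ to a core or a trivial knot of $V$. We also extend the bound on the wrapping index from unknots to arbitrary knots. The index is at most the average of the dimensions of the knot Floer homologies of the two closures, unless some family of annulus twists leaves that dimension constant. Both results are sharp. The proofs rest on an immersed multicurve in the twice-punctured torus that computes these dimensions for all closures by trivial arcs.
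\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be a properly embedded arc in a solid torus $V$ with boundary $S$. The pair $(V,\psi)$ is a \emph{1-tangle}. It is \emph{trivial} if $\psi$ can be isotoped into $S$ with its endpoints fixed. Place $V$ in $S^3$, let $W$ be its exterior, and join the ends of $\psi$ by an arc $\phi\subset W$. This gives a \emph{closure} $K(\phi)=\psi\cup\phi$. If $K(\phi)$ is unknotted, we call the position of $V$, together with $\phi$, an \emph{embedding of $(V,\psi)$ in the unknot}. Two embeddings count as the same if an orientation-preserving homeomorphism of $S^3$ matches the two copies of $V$ pointwise and matches the arcs. The unknotted positions of $V$ differ by full twists, so they are indexed by an integer, the \emph{framing}.

Taylor \cite{T} proved that for each fixed framing a nontrivial 1-tangle has at most two unknot closures. When there are two, the arcs $\phi_1,\phi_2$ are trivial in $W$ and $\omega(\phi_1,\phi_2)=1$. Here the \emph{wrapping index} $\omega(\phi_1,\phi_2)$ is the least number of times that an arc isotopic to $\phi_2$ meets a meridian disc of $W$ missing $\phi_1$.

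Closures change with the framing (compare \cite{Ab}), so this does not bound the total number of embeddings. There is an evident way to get infinitely many. For an arc $\epsilon\subset S$ joining the ends of $\psi$, let $J_\epsilon$ be the knot obtained by pushing $\psi\cup\epsilon$ into the interior of $V$. If $J_\epsilon$ is a core of $V$, or is trivial in $V$, then pushing $\epsilon$ into $W$ gives an unknot for every framing. We prove that this is the only way to get more than two.

\begin{theorem}\label{thm:main}
A nontrivial 1-tangle has at most two embeddings in the unknot, unless some $J_\epsilon$ is a core or a trivial knot of $V$. More precisely, if it has more than one embedding, then exactly one of the following holds.
\begin{enumerate}
\item There are exactly two embeddings. They have the same framing, and their arcs have wrapping index $1$.
\item There are exactly two embeddings. They have consecutive framings, and both arcs are parallel to an arc $\epsilon$ for which $J_\epsilon$ is a $2$-cable of the core.
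\item Some $J_\epsilon$ is a core or a trivial knot of $V$. In every embedding the arc $\phi$ is parallel to this $\epsilon$, and there is exactly one embedding for each framing.
\end{enumerate}
All three cases occur.
\end{theorem}

Our second theorem removes the restriction to unknots. Fix a framing and put
\[
h(\phi)=\dim\HFK(K(\phi);\Z/2).
\]
Take a trivial arc $\phi_0\subset W$ and drag one of its endpoints $n$ times around a meridian of $V$ that avoids the other endpoint. The resulting arcs $\phi_n$, $n\in\Z$, form a \emph{coiling family}. Their closures differ by twists along an unknotted annulus. We call $(V,\psi)$ \emph{flat} if $h$ is constant on some coiling family.

\begin{theorem}\label{thm:ineq}
If $(V,\psi)$ is not flat, then any two trivial arcs $\phi_1,\phi_2\subset W$ with the same ends as $\psi$ satisfy
\[
\omega(\phi_1,\phi_2)\le \frac{h(\phi_1)+h(\phi_2)}{2},
\]
and each knot arises as $K(\phi)$ for only finitely many trivial arcs $\phi$, up to isotopy. Moreover, each of the following conditions implies that $(V,\psi)$ is not flat:
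\begin{enumerate}
\item it is nontrivial and has an unknot closure;
\item no closure of $\psi$ by a trivial arc in $V\cup W=S^1\times S^2$ meets a $2$-sphere transversally in exactly one point.
\end{enumerate}
\end{theorem}

The unknot has $h=1$, so this contains Taylor's bound $\omega\le1$. Equality holds in case (1) of Theorem \ref{thm:main}. The hypothesis cannot be weakened: every coiling family has $\omega(\phi_0,\phi_n)\ge|n|$, so the inequality fails for every flat 1-tangle.

The third theorem begins with a convexity property that holds for all 1-tangles.

\begin{theorem}\label{thm:convex}
Let $\phi_0,\phi_1,\phi_2$ be distinct trivial arcs with $\omega(\phi_1,\phi_0)=\omega(\phi_1,\phi_2)=1$. Then
\[
h(\phi_0)+h(\phi_2)\ge 2h(\phi_1).
\]
If $(V,\psi)$ is nontrivial, $K(\phi)$ is the unknot, and $\phi'$ is a trivial arc with $\omega(\phi,\phi')\ge2$, then $h(\phi')\ge2\omega(\phi,\phi')+1$ and $K(\phi')$ is not the figure-eight knot.
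\end{theorem}

Two questions remain open here. For a nontrivial knot type we obtain no bound, independent of the 1-tangle, on the number of closures of that type. We also do not know whether the finiteness statement of Theorem \ref{thm:ineq} extends to flat 1-tangles that are nontrivial and have no local knot.

Besides \cite{T}, the closest earlier work is Taylor's comparison of 2-handle additions \cite[Section 6]{T2}. It treats two curves that bound discs in one embedded genus two handlebody, which in our setting means that the framing is fixed. The case in which the framing varies and the arc $\epsilon$ is fixed is due to Mathieu \cite{Ma} and Kouno--Motegi--Shibuya \cite{KMS}, and we use their theorem. We take the wrapping index, and the passage to 2-handle additions and to 2-tangles, from \cite{T}.

Our main tool is an immersed multicurve associated to $(V,\psi)$. The idea of representing a Floer module by curves, and of computing gluings by counting intersections, comes from Hanselman--Rasmussen--Watson \cite{HRW} and Zibrowius \cite{Zi}; see also \cite{CH}. The underlying algebra is that of Haiden--Katzarkov--Kontsevich \cite{HKK}. We need an ungraded form of it (compare \cite{AS}), for which we include a proof.

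\subsection{Notation}
All manifolds are oriented and all Floer groups have coefficients in $\Z/2$. We write $\nbhd(X)$ for a regular neighborhood of $X$, and $M[b]$ for the result of attaching a 2-handle to $M$ along $b\subset\partial M$. The Dehn twist about a curve $c$ is $t_c$, and $i(\cdot,\cdot)$ is the geometric intersection number. Isotopies of $\phi$ and $\psi$ fix their endpoints.

\subsection{Outline}
Section \ref{sec:background} states the results we quote. Section \ref{sec:1tangles} translates closures into curves on a twice-punctured torus, and Section \ref{sec:examples} gives examples. The multicurve is constructed in Section \ref{sec:curve}. Sections \ref{sec:ineq}, \ref{sec:main} and \ref{sec:convex} prove Theorems \ref{thm:ineq}, \ref{thm:main} and \ref{thm:convex}. We end with a short new proof of Taylor's theorem on the Krebes 1-tangle.

\section{Background on 2-tangles, twisting and Floer homology}\label{sec:background}

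A \emph{2-tangle} is a pair of disjoint properly embedded arcs in a ball. Its \emph{rational closures} are the knots and links obtained by gluing on a trivial 2-tangle. They are indexed by the essential nonperipheral curves in the four-holed boundary sphere, and such a curve bounds the disc that separates the added strands. The next statement collects known results on Dehn surgery. Its first case is due to Bleiler and Scharlemann \cite{BS}.

\begin{theorem}\label{thm:2tangle}
If one rational closure of a nontrivial 2-tangle is the unknot, then no other rational closure is the unknot, the two-component unlink, the Hopf link, a trefoil, a $(2,\pm4)$ torus link, or the figure-eight knot.
\end{theorem}

\begin{proof}
The double branched cover of the 2-tangle is the exterior of a knot in $S^3$, and this knot is nontrivial \cite{Li}. The double branched cover of any other rational closure is a nontrivial surgery on it. The listed links have covers $S^3$, $S^1\times S^2$, lens spaces of orders $2,3,4$, and $L(5,2)$. The first two are excluded by \cite{GL} and \cite{Ga}. By \cite{CGLS} and \cite[Section 8]{KMOS}, a nontrivial knot with a lens space surgery of order at most $5$ is a trefoil, and the lens space is then $\pm L(5,1)$ by \cite{Mo}.
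\end{proof}

\begin{theorem}[{\cite[Theorems 4.2 and 3.2]{KMS}; see also \cite{Ma}}]\label{thm:KMS}
Let $J$ be a knot in a solid torus, and let $J(n)\subset S^3$ be its image in framing $n$.
\begin{enumerate}
\item If two of the $J(n)$ are unknots, then $J$ is trivial, a core, or a $2$-cable of the core. In the last case exactly two of the $J(n)$ are unknots, and their framings are consecutive.
\item If infinitely many of the $J(n)$ have the same knot type, then $J$ meets some meridian disc at most once.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:floer}
\leavevmode
\begin{enumerate}
\item For a knot in $S^3$, $\dim\HFK$ is odd. It equals $1$ only for the unknot \cite{OS} and $3$ only for the trefoils \cite{HW}. For the figure-eight knot it equals $5$.
\item The sutured Floer homology $SFH$ of a knot exterior with two meridional sutures is $\HFK$ \cite{J1}.
\item An irreducible balanced sutured manifold has $SFH\neq0$ if and only if it is taut. If it is taut and not a product, then $\dim SFH\ge2$. See \cite[Proposition 9.18]{J1}, \cite[Theorems 1.4 and 9.7]{J2} and \cite{Ni}.
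\end{enumerate}
\end{theorem}

\section{1-tangles}\label{sec:1tangles}

\subsection{Terminology and preliminary results}
Let $p,q$ be the ends of $\psi$, and put
\[
N=V\setminus\nbhd(\psi),\qquad F=S\setminus\nbhd(\{p,q\}).
\]
Then $H_1(N)\cong\Z^2$, and each component of $\partial F$ is nonzero in this group. Unless we say otherwise, a \emph{curve} is an isotopy class of essential nonperipheral simple closed curves in $F$. We use the following elementary facts.

\begin{itemize}
\item Cutting $F$ along a nonseparating curve $v$ gives a four-holed sphere $F_v$.
\item Two distinct disjoint nonseparating curves cut $S$ into two annuli, one containing $p$ and the other $q$. No three distinct nonseparating curves are pairwise disjoint.
\item The separating curves are the curves $s_\epsilon=\partial\nbhd(\epsilon)$, where $\epsilon\subset S$ is an arc from $p$ to $q$. We have $i(s_\epsilon,b)=2i(\epsilon,b)$. Any two distinct separating curves intersect.
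\item Each slope of $S$ is represented by exactly one curve missing a given $\epsilon$. Two curves of different slopes miss at most one $\epsilon$, and two curves that meet once miss exactly one.
\end{itemize}

A \emph{meridian} is a curve with the meridional slope of $V$, and a \emph{meridional pair} consists of two distinct disjoint meridians. A \emph{longitude} is a curve whose algebraic intersection number with a meridian is $\pm1$.

Given a nonseparating curve $b$, glue a solid torus $W_b$ to $V$ so that $b$ bounds a disc in $W_b$. The complement of this disc in $W_b$ is a ball. Let $\phi_b$ be the unknotted arc from $p$ to $q$ in that ball, and put $K_b=\psi\cup\phi_b$. The exterior of $K_b$ is $N[b]$.

If $b$ is a longitude, then $V\cup W_b=S^3$, the slope of $b$ determines the framing, and we write $h(b)=h(\phi_b)$. For each framing, $b\mapsto\phi_b$ is a bijection from the longitudes of that framing to the isotopy classes of trivial arcs in $W$ \cite[Lemmas 3.6 and 3.9]{T}. If $b$ misses $\epsilon$, then $\phi_b$ is parallel to $\epsilon$ and $K_b$ is the image of $J_\epsilon$. The coiling families are the families $(t_ct_{c'}^{-1})^n b$, where $b$ is a longitude and $c,c'$ is a meridional pair.

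\begin{lemma}\label{lem:compress}
If $F$ is compressible in $N$, then there is a meridional pair $c,c'$ such that $t_ct_{c'}^{-1}$ preserves the knot type of $K_b$ for every longitude $b$, and $K_{c'}$ meets a $2$-sphere once. In particular, $(V,\psi)$ is flat. If $F$ is incompressible, then $N$ is $\partial$-irreducible. In both cases $N$ is irreducible.
\end{lemma}

\begin{proof}
A compressing disc for $F$ has nonperipheral boundary. It therefore is a meridian disc of $V$ or cuts off a ball containing $\psi$. Either way some meridian disc $D$ misses $\psi$. Push a parallel copy of $D$ across $p$ to get a disc $D'$ meeting $\psi$ once, and let $c=\partial D$ and $c'=\partial D'$. Twisting along $D$ or $D'$ preserves $\psi$, which proves the claim about knot types. The disc $D'$ and a meridian disc of $W_{c'}$ form the required sphere.

The remaining claims are proved as in \cite[Lemma 3.4]{T}. The manifold $N$ is irreducible because it lies in $S^3$ and has connected boundary. If $F$ were incompressible and $\partial N$ compressible, Jaco's handle addition lemma \cite{Ja}, applied to a meridian of $\psi$, would show that $\partial V$ is incompressible in $V$.
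\end{proof}

The next lemma extends \cite[Lemma 3.3]{T} to knotted positions of $V$.

\begin{lemma}\label{lem:embed}
Suppose that a nontrivial 1-tangle is embedded in the unknot by means of an arc $\phi\subset W$. Then $F$ is incompressible in $N$, and $\phi$ is parallel to an arc $\epsilon\subset S$. If $V$ is knotted, then $J_\epsilon$ is trivial in $V$.
\end{lemma}

\begin{proof}
Since $\pi_1(F)$ is nonabelian, $F$ compresses in the exterior of the unknot. Consider any compressing disc, lying on the side $X\in\{V,W\}$. Its boundary is nonperipheral, so compressing $S$ along it produces a sphere containing $p$ and $q$. As $X$ is irreducible, this sphere bounds a ball in $X$ containing the arc $K(\phi)\cap X$. The arc is unknotted in the ball, because the unknot has no nontrivial summand. Hence it is parallel to an arc in the sphere that avoids the scars of the compression, and so to an arc in $S$. Since $\psi$ is nontrivial, $X=W$.

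The unknot is now isotopic to the image of $J_\epsilon$. If $V$ is knotted, then $S$ is incompressible in $W$ and must compress in $V\setminus J_\epsilon$. Thus $J_\epsilon$ lies in a ball in $V$, and it is trivial there.
\end{proof}

\subsection{Wrapping index}
For longitudes $a,b$ of the same framing, let $d(a,b)$ be the least $n$ for which there are longitudes $a=v_0,v_1,\dots,v_n=b$ with $v_j$ disjoint from $v_{j+1}$ for each $j$.

\begin{lemma}\label{lem:dist}
For every separating curve $s$,
\[
\omega(\phi_a,\phi_b)\le d(a,b)\le\tfrac12\big(i(s,a)+i(s,b)\big).
\]
\end{lemma}

\begin{proof}
Start with a disc in $W$ that has boundary $v_n$ and misses $\phi_b$. Given a disc with boundary $v_{j+1}$, add one of the annuli between $v_{j+1}$ and $v_j$ and push the result into $W$. This gives a disc with boundary $v_j$ and one more point of intersection with $\phi_b$. We end with a disc bounded by $a$ that meets $\phi_b$ in $n$ points. An isotopy of $W$ fixing $S$ carries it to a disc missing $\phi_a$. This proves the first inequality.

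Let $s=s_\epsilon$. If $a$ meets $\epsilon$, slide the point of $a\cap\epsilon$ nearest to $p$ along $\epsilon$ and across $p$. The new longitude can be made disjoint from $a$, and it meets $\epsilon$ one time fewer. So $a$ is within distance $i(\epsilon,a)$ of the unique longitude of its framing that misses $\epsilon$. The same holds for $b$.
\end{proof}

By \cite[Lemma 6.2]{T}, $\omega(\phi_a,\phi_b)=1$ if and only if $d(a,b)=1$. In a coiling family the loop $\phi_0\cup\phi_n$ winds $|n|$ times around $W$, so $\omega(\phi_0,\phi_n)\ge|n|$.

\subsection{Induced 2-tangles}\label{sec:induced}
For a longitude $v$, the manifold $V[v]$ is a ball. The arc $\psi$ and the cocore of the 2-handle form a 2-tangle $\T_v$ in it, with exterior $N$ and four-holed sphere $F_v$. If $F$ is incompressible in $N$, then $\T_v$ is nontrivial, since a disc separating its strands would compress $F$.

The rational closure of $\T_v$ along a curve $x\subset F_v$ has exterior $N[x]$. If $x$ is a longitude, this closure is $K_x$. If $x=s_\epsilon$, it is the link formed by $J_\epsilon$ and the core of $W_v$.

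\section{Examples}\label{sec:examples}

Assuming the classification in Theorem \ref{thm:main}, we show that its three cases occur. In \cite[Section 4]{T}, Taylor builds from any Brunnian $\theta$-curve a nontrivial 1-tangle with two unknot closures in one framing. These examples belong to case (1), so they have no further embeddings in the unknot.

For the other cases, let $J\subset V$ be a core or a $2$-cable of the core. Drag a short subarc of $J$ to $S$, and call its final position $\epsilon$. The rest of $J$ is an arc $\psi_0$ with $J_\epsilon=J$. Let $N_0$ be its exterior. The curve $s_\epsilon$ bounds no disc in $N_0$, since $J$ does not lie in a ball.

Now form $\psi$ by tying the two parallel end segments of $\psi_0$, together, in a nontrivial knot $L$. This does not change $J_\epsilon$. The new exterior $N$ is obtained by gluing the exterior of $L$ to $N_0$ along an annulus whose core is both $s_\epsilon$ and a meridian of $L$. The annulus is incompressible on both sides, so $\pi_1(N)$ contains $\Z^2$. Hence $N$ is not a handlebody and $(V,\psi)$ is nontrivial. If $J$ is a core, we are in case (3). If $J$ is a $2$-cable, there are two unknot closures of different framings whose longitudes miss $\epsilon$. They miss no other arc, so we are in case (2).

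Trivial 1-tangles are flat by Lemma \ref{lem:compress}. Flat 1-tangles also arise from band sums of two unknots. Let $W$ be a thickening of the annulus between a circle around the band and a meridian of one edge of the band. Adding full twists to the band gives a coiling family, and $h$ is constant on it by a theorem of Hedden and Watson \cite[Theorem 1]{HW}.

\section{The multicurve of a 1-tangle}\label{sec:curve}

Let $A=\partial N\setminus F$ be the annulus around $\psi$. We define two kinds of balanced sutured manifolds $N_b$.
\begin{itemize}
\item For a nonseparating curve $b$, the manifold is $N[b]$ and $R_-=A$. This is the exterior of $K_b$ with two meridional sutures.
\item For a properly embedded arc $b\subset F$, the manifold is $N$ and $R_-=A\cup\nbhd(b)$.
\end{itemize}
In both cases $R_+$ is the rest of the boundary.

\begin{proposition}\label{prop:curve}
There is a finite collection $\Gamma$ of closed loops in $F$, not necessarily simple or distinct, with the following properties. Each loop is homotopically nontrivial in $F$ and null-homologous in $N$, and
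\[
\dim SFH(N_b)=i(\Gamma,b)
\]
whenever $b$ is a properly embedded arc, or a nonseparating curve that is nonzero in $H_1(N)$.
\end{proposition}

Here $i(\Gamma,b)$ is summed over the loops. We say that $\Gamma$ \emph{misses} a curve $c$ if $i(\Gamma,c)=0$. In that case $t_c$ fixes each loop of $\Gamma$ up to homotopy.

\begin{corollary}\label{cor:curve}
Every longitude $b$ satisfies $h(b)=i(\Gamma,b)$. No loop of $\Gamma$ lies in a disc of $S$ containing at most one of $p,q$. Some loop of $\Gamma$ is nonzero in $H_1(S)$, and every nonseparating curve missed by $\Gamma$ is a meridian.
\end{corollary}

\begin{proof}
Longitudes and the components of $\partial F$ have infinite order in $H_1(N)$, which gives the first two claims. Since $h(b)$ is odd, some loop is nonzero in $H_1(S)$. That loop is null-homologous in $V$, so its class is a nonzero multiple of the meridian.
\end{proof}

\subsection{Strings and bands}
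Choose a closed interval in each component of $\partial F$, and let $Z$ be their union. Choose four disjoint arcs with ends on $Z$ that cut $F$ into two discs, each containing one component of $\partial F\setminus Z$. We call them the \emph{$\alpha$-arcs}. Their union with $Z$ is a graph $G$ onto which $F$ deformation retracts, and it defines an arc diagram in the sense of Zarev \cite{Za}.

A \emph{chord} is a positively oriented subinterval of $Z$ joining two distinct endpoints of $\alpha$-arcs. Let $\mathcal A$ be the one-strand summand of the algebra of the arc diagram. It has a basis consisting of the chords and one idempotent for each $\alpha$-arc. Chords multiply by concatenation when possible, and to zero otherwise. There is no differential. The same definitions apply to any covering space of $G$.

The ideal spanned by the chords is nilpotent. So, by cancellation, every finite-dimensional type $D$ structure over $\mathcal A$ is homotopy equivalent to a \emph{reduced} one, in which no idempotent occurs as a coefficient. A reduced structure amounts to the following data.
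\begin{itemize}
\item A vector space for each $\alpha$-arc.
\item For each interval $I$ of $Z$, a map $d_I$ on $M_1\oplus\dots\oplus M_n$ that strictly raises the index and has $d_I^2=0$. Here $M_1,\dots,M_n$ are the spaces of the $\alpha$-arcs ending on $I$, one for each endpoint, in order.
\end{itemize}
Conjugating each $d_I$ by a map of the form $1+(\text{index-raising})$ gives an isomorphic structure.

Let $\gamma$ be either a locally injective loop in $G$, or a locally injective path that begins and ends by traversing an $\alpha$-arc. Let $X_\gamma$ be a vector space. Put a copy of $X_\gamma$ on each $\alpha$-arc that $\gamma$ traverses, once for each traversal. For each chord joining consecutive traversals, choose an isomorphism from the copy at its initial point to the copy at its terminal point. The resulting structure $M_\gamma$ is called a \emph{band} if $\gamma$ is a loop and a \emph{string} otherwise.

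The following lemma and its proof are adapted from \cite[Section 4]{HKK}, where the method is traced to Nazarova and Roiter.

\begin{lemma}\label{lem:normal}
Every finite-dimensional reduced structure, over $G$ or over a covering space of $G$, is isomorphic to a direct sum of strings and bands.
\end{lemma}

\begin{proof}
\emph{Step 1: filtrations.} Fix $I$, write $d=d_I$, and put $C_i=M_i\oplus\dots\oplus M_n$ and $C_{n+1}=0$. Let $\mathsf Z_i^j$ consist of the $M_i$-components of those $x\in C_i$ with $dx\in C_j$. Let $\mathsf B_i^k$ consist of the $M_i$-components of those $dy\in C_i$ with $y\in C_k$. Then
\[
0=\mathsf B_i^i\subset\dots\subset\mathsf B_i^1\subset\mathsf Z_i^{n+1}\subset\dots\subset\mathsf Z_i^{i+1}=M_i,
\]
and for $i<j\le n$ the map $d$ induces an isomorphism
\[
\mathsf Z_i^j/\mathsf Z_i^{j+1}\longrightarrow\mathsf B_j^i/\mathsf B_j^{i+1}.
\]
Thus the space on each $\alpha$-arc carries two filtrations, one from each end. Some of the graded pieces are paired off by isomorphisms, and no piece is paired with itself.

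\emph{Step 2: blocks.} We claim that, for any such system, each space is a direct sum of subspaces, called \emph{blocks}, with two properties. Every step of either filtration is a sum of blocks, and the isomorphisms carry images of blocks onto images of blocks. We use downward induction on the number of nonzero graded pieces, which is at most twice the total dimension.

Suppose first that on every graded piece the other filtration of the same space induces a filtration with a single jump. Any two filtrations of a vector space have a common splitting. Each nonzero graded piece is then the image of exactly one summand, and these summands are the blocks.

Otherwise, there is a piece $P$ of a filtration $\mathcal F$ in which a step of the other filtration $\mathcal G$ induces a proper nonzero subspace $P_0$. Refine $\mathcal F$ by $P_0$. If $P$ is paired with a piece $P'$ by $\theta$, also refine the filtration of $P'$ by $\theta P_0$, and replace $\theta$ by the induced isomorphisms of subspaces and quotients. By induction the refined system has blocks. If $P$ is unpaired, these blocks serve for the original system.

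If $P$ is paired, the blocks give splittings $P=P_0\oplus P_1$ and $P'=\theta P_0\oplus P_1'$. Choose $\eta\colon P_1\to P_0$ so that $\theta(1+\eta)P_1=P_1'$. Regard $\eta$ as a map between the corresponding sums of blocks, extended by zero on the other blocks. It preserves the level in the original $\mathcal F$, and by the choice of $P_0$ it strictly lowers the level in the original $\mathcal G$. So $1+\eta$ preserves both original filtrations and induces the identity on every original graded piece except $P$. Applying $1+\eta$ to the blocks therefore makes $\theta$ carry blocks onto blocks and disturbs no other pairing. The claim follows.

\emph{Step 3: the differential.} Let $d'$ act on the blocks of $\mathsf Z_i^j/\mathsf Z_i^{j+1}$ by the isomorphisms of Step 1, and by zero on all other blocks. Choose bases for the blocks that lie in no $\mathsf B_i^1$. For a basis vector $x$ of a block of $\mathsf Z_i^j/\mathsf Z_i^{j+1}$, choose $\hat x\in x+C_{i+1}$ with $d\hat x\in C_j$. The $M_j$-component of $d\hat x$ equals $d'x$ modulo $\mathsf B_j^{i+1}$. After changing $\hat x$ by an element of $C_{i+1}$, we may assume it equals $d'x$ exactly. For a basis vector $x$ of a block of $\mathsf Z_i^{n+1}/\mathsf B_i^1$, choose a cycle $\hat x\in x+C_{i+1}$.

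The vectors $x$ and the nonzero vectors $d'x$ form a basis. Define $u(x)=\hat x$ and $u(d'x)=d\hat x$. Then $u-1$ raises the index and $du=ud'$, so we may replace each $d_I$ by $d_I'$. At each end of its $\alpha$-arc, a block is now joined by an isomorphism to at most one other block, along a chord. The blocks therefore fall into chains and cycles, which are the strings and bands.
\end{proof}

\subsection{Proof of Proposition \ref{prop:curve}}
We use Zarev's pairing theorem \cite[Theorem 1]{Za}. It says that if bordered sutured manifolds $Y_1,Y_2$ are glued along their parametrized boundaries, then $SFH(Y_1\cup Y_2)$ is the homology of the derived tensor product of $\BSA(Y_1)$ and $\BSD(Y_2)$. When $Y_1$ is given by an admissible diagram, $\BSA(Y_1)$ is bounded. The product can then be computed as $\BSA(Y_1)\boxtimes M$ for any type $D$ structure $M$ homotopy equivalent to $\BSD(Y_2)$ \cite[Section 2.4]{LOT}.

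\emph{Step 1: cutting $N_b$.} Suppose $b$ is closed. The surface $F$, with the $\alpha$-arcs, no $\alpha$-circles, and the single $\beta$-circle $b$, is a bordered sutured Heegaard diagram. It describes a collar of $F$ with a 2-handle attached along $b$. Call this $Y_b$. Then $N_b=Y_b\cup Y$, where $Y$ is a bordered sutured copy of $N$ that does not depend on $b$. The parametrized boundary of $Y$ is a copy of $F$, and its positive region consists of two discs in $A$, one along each boundary component.

If $b$ is an arc, slide its ends into $\partial F\setminus Z$, attach a strip to $F$ at these ends, and close $b$ up along the core of the strip. This diagram again defines a manifold $Y_b$. The strip adds a 1-handle, which the 2-handle cancels, leaving a strip of $R_-$ in place of $\nbhd(b)$. So again $N_b=Y_b\cup Y$, with the same $Y$.

In both cases we isotope $b$ to make the diagram admissible. The generators of $\BSA(Y_b)$ are the points where $b$ crosses the $\alpha$-arcs, and each occupies exactly one arc. Hence only the summand $M$ of $\BSD(Y)$ over $\mathcal A$ contributes to the pairing.

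Since there is one $\beta$-circle, each holomorphic curve counted in $\BSA(Y_b)$ is the graph of a holomorphic disc in the Heegaard surface. By the Riemann mapping theorem the rigid ones correspond bijectively to orientation-preserving immersed polygons with convex corners, as in \cite[Section 11.2]{LOT} and \cite{LOT2}. So $m_{k+1}(x,\rho_1,\dots,\rho_k)$ counts such polygons that have one side on $b$ and whose remaining boundary starts at $x$ and runs alternately along $\alpha$-arcs and the chords $\rho_1,\dots,\rho_k$. The polygons avoid the regions adjacent to the sutures. In particular they avoid the added strip, if there is one.

\emph{Step 2: the loops are null-homologous.} Each term in the structure map of $M$ comes from a domain in a Heegaard diagram for $Y$. The boundary of this domain meets $Z$ in the chord that is the coefficient of the term, or not at all if the coefficient is an idempotent. A closed cycle of terms, each followed forwards or backwards, therefore gives a periodic domain. Up to sign, its boundary consists of the $1$-cycle in $G$ traced out by the chords, together with $\alpha$-circles and $\beta$-circles. These circles bound discs in $Y$, so the $1$-cycle is null-homologous in $N$.

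It follows that $M$ lifts to the covering space of $G$ determined by $\pi_1(G)\to H_1(N)$. Reduce the lift, apply Lemma \ref{lem:normal}, and project back to $G$. We find that $M$ is homotopy equivalent to a sum of strings and bands $M_\gamma$ in which the loop of every band is null-homologous in $N$. Such a loop is locally injective in $G$, so it is homotopically nontrivial.

\emph{Step 3: the pairing.} The complex $\BSA(Y_b)\boxtimes M_\gamma$ has one copy of $X_\gamma$ for each crossing of $b$ with $\gamma$. Its differential counts those polygons of Step 1 whose boundary in $G$ is a subpath of $\gamma$, read in either direction, that runs along each of its chords positively. If we enlarge $F$ by an outer collar, these polygons become immersed bigons between $b$ and $\gamma$ with convex corners.

Conversely, consider any such bigon. It has multiplicity zero on the outer collar, and hence on the regions adjacent to $\partial F\setminus Z$. So it lies on the inner side of each chord in its boundary, which is therefore traversed positively. Thus the differential counts exactly the immersed bigons with convex corners.

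Bigons lift to the universal cover $\widetilde F$. The complex therefore splits according to the $\pi_1(F)$-orbits of pairs $(\tilde b,\tilde\gamma)$ of lifts. Each lift is an embedded arc or line; for $\tilde\gamma$ this holds because it is a locally injective path in a tree. No nontrivial deck transformation preserves both members of a pair. This is clear if either member is compact. If both are lines, it holds because $b$ has infinite order in $H_1(N)$ while $\gamma$ is null-homologous.

So $\tilde b\cap\tilde\gamma$ is finite, and the corresponding summand is the combinatorial Floer complex of $\tilde b$ and $\tilde\gamma$, tensored with $X_\gamma$. The homology of this Floer complex is invariant under isotopy \cite{dSRS}. Removing innermost bigons shows that it has dimension $1$ if $|\tilde b\cap\tilde\gamma|$ is odd, and $0$ otherwise. When $\gamma$ is a loop, the pairs with odd intersection are those whose ends are linked, and they form $i(\gamma,b)$ orbits.

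\emph{Step 4: there are no strings.} Let $b$ be an arc that cuts off a disc containing one interval $I$ of $Z$. In $N_b$ the region $R_+$ has a disc component, so $R_-$ is compressible. By Theorem \ref{thm:floer}(3), $SFH(N_b)=0$. On the other hand, the two ends of a lifted string lie on different components of the preimage of $Z$. If a string had an end on $I$, a lift of it would cross some lift of $b$ an odd number of times, and Step 3 would give $SFH(N_b)\neq0$. Hence there are no strings.

Let $\Gamma$ consist of the loops $\gamma$ of the bands, each repeated $\dim X_\gamma$ times. Step 3 gives the formula. \qed

\section{Proof of Theorem \ref{thm:ineq}}\label{sec:ineq}

Give $F$ a hyperbolic metric with geodesic boundary. When we compare $\Gamma$ with finitely many longitudes, we use geodesic representatives and then perturb $\Gamma$ to have only transverse double points, away from the longitudes. All intersections with the longitudes are then minimal, and the image of $\Gamma$ is a graph whose vertices have degree four.

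In the next four results we assume that $F$ is incompressible in $N$.

\begin{lemma}\label{lem:arcs}
Every nonseparating properly embedded arc $\delta\subset F$ satisfies $i(\Gamma,\delta)\ge2$.
\end{lemma}

\begin{proof}
In $N_\delta$ the regions $R_\pm$ are both once-holed tori or both pairs of pants. By Lemma \ref{lem:compress}, $N$ is irreducible and $\partial$-irreducible, so $R_\pm$ are incompressible. The number of sutures is odd. A surface of Thurston norm zero homologous to $R_\pm$ would therefore contain a disc bounded by a suture, which is impossible. So $N_\delta$ is taut. It is not a product, since $N$ is not a handlebody. Now apply Theorem \ref{thm:floer}(3) and Proposition \ref{prop:curve}.
\end{proof}

\begin{lemma}\label{lem:pair}
If $\Gamma$ misses a meridional pair $c,c'$, then $h(a)>1$ for every longitude $a$, and one of $K_c,K_{c'}$ meets a $2$-sphere exactly once.
\end{lemma}

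\begin{proof}
Take $\Gamma$ disjoint from $c\cup c'$. These curves cut $F$ into two pairs of pants, and in each of them some subarc of $a$ joins $c$ to $c'$. Suppose such a subarc is disjoint from $\Gamma$. Then the loops of $\Gamma$ in that pair of pants lie in a collar of $\partial F$, so by Corollary \ref{cor:curve} there are none. The pair of pants then contains a nonseparating arc of $F$ disjoint from $\Gamma$, contrary to Lemma \ref{lem:arcs}. Hence $h(a)=i(\Gamma,a)\ge2$.

The classes of $c$ and $c'$ in $H_1(N)$ differ by a component of $\partial F$, so one of them, say that of $c$, is nonzero. Then $H_1(N[c])$ has rank one, so $K_c$ is homologically nontrivial in $S^1\times S^2$ and its exterior is irreducible. Proposition \ref{prop:curve} gives $SFH(N_c)=0$, so $N_c$ is not taut. As $R_\pm$ are annuli, a meridian of $K_c$ must bound a disc in the exterior. This disc extends to the required sphere.
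\end{proof}

\begin{proposition}\label{prop:ineq}
If $\Gamma$ misses no meridional pair, then any two longitudes $a,b$ of the same framing satisfy $2d(a,b)\le h(a)+h(b)$.
\end{proposition}

\begin{proof}
View $\Gamma$ as a graph in the closed torus $S$. For an edge path $\sigma$, let $|\sigma|$ be the number of its crossings with $a$ and $b$. The sum of this weight over all edges is $L=h(a)+h(b)$. Let $R_p$ and $R_q$ be the faces containing $p$ and $q$.

These faces are distinct and share no edge. Otherwise an arc from $p$ to $q$ would meet $\Gamma$ at most once, contrary to Lemma \ref{lem:arcs}.

Next, $R_p$ is a disc. If not, it contains a simple loop through $p$ that bounds no disc in $R_p$. By Lemma \ref{lem:arcs} this loop is inessential in $S$. The disc that it bounds in $S$ contains a loop of $\Gamma$, and its interior contains at most the one puncture $q$. This contradicts Corollary \ref{cor:curve}.

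Furthermore, no edge has $R_p$ on both sides. Such an edge would give a simple loop through $p$ crossing $\Gamma$ exactly once. This loop would be nonseparating, again contradicting Lemma \ref{lem:arcs}.

The same statements hold for $R_q$. Hence $\partial R_p$ and $\partial R_q$ are closed edge paths that together use no edge twice.

We claim that they lie in the same component of the graph. Let $H$ be the component containing $\partial R_p$, and let $Q$ be the component of $S\setminus\nbhd(H)$ containing $q$. If the claim fails, then $Q$ contains $\partial R_q$. Now $\partial Q$ is disjoint from $\Gamma$ and separates $p$ from $q$. No component of $\partial Q$ bounds a disc containing just one of $p,q$, because such a disc would contain $H$ or $Q$, and hence a loop of $\Gamma$. So the components of $\partial Q$ that are essential in $S$ separate $p$ from $q$. Two of them are then distinct disjoint nonseparating curves missed by $\Gamma$. By Corollary \ref{cor:curve} they form a meridional pair, contrary to hypothesis.

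The graph $H$ is connected and has even degrees, so no edge disconnects it. By Menger's theorem there are two edge-disjoint paths in $H$ from $\partial R_p$ to $\partial R_q$; they are constant if these share a vertex. After shortening, we may assume that they are embedded and use no edge of $\partial R_p\cup\partial R_q$. One of them, $\pi$, therefore satisfies
\[
|\partial R_p|+|\partial R_q|+2|\pi|\le L .
\]
Extend $\pi$ through $R_p$ and $R_q$ to an arc $\epsilon$ from $p$ to $q$. The curve $s_\epsilon$ is homotopic in $F$ to the loop $\partial R_p\cdot\pi\cdot\partial R_q\cdot\pi^{-1}$. So $i(s_\epsilon,a)+i(s_\epsilon,b)\le L$, and Lemma \ref{lem:dist} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\Gamma$ misses no meridional pair, then for each knot $K$ and each framing there are only finitely many longitudes $b$ of that framing with $K_b=K$.
\end{proposition}

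\begin{proof}
The curves missed by $\Gamma$ are pairwise disjoint. Indeed, two intersecting ones would fill a subsurface disjoint from $\Gamma$. The complement of this subsurface carries a nonzero class in $H_1(S)$, so the subsurface would be $F_c$ for some meridian $c$, and $\Gamma$ would miss a meridional pair. Thus $\Gamma$ misses at most one meridian $c$, at most one separating curve $s$, and no other curve.

Use the geodesic representative of $\Gamma$. Its complementary regions are $\pi_1$-injective and contain no intersecting curves, so they are discs, annuli and pairs of pants. A longitude with $K_b=K$ is cut by $\Gamma$ into at most $\dim\HFK(K)$ arcs. In each region there are only finitely many systems of that many disjoint arcs, up to twisting about the boundary. Hence such longitudes fall into finitely many orbits of the abelian group generated by $t_c$ and $t_s$. (Omit either twist if the curve does not exist.)

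The twist $t_c$ shifts the framing by one, and $t_s$ preserves it. So if the proposition fails, there is a longitude $b$ that intersects $s$ and has $K_{t_s^nb}=K$ for infinitely many $n$. These knots are obtained by twisting $K_b$ along the disc in $S$ bounded by $s$. By Theorem \ref{thm:KMS}(2), $s$ bounds a disc $D$ in $S^3$ that meets $K_b$ at most once. The linking number of $s$ and $K_b$ is zero, so $D$ is disjoint from $K_b$.

Both $D$ and $S$ induce the zero framing on $s$. We may therefore arrange that the interior of $D$ meets $F$ in circles that are disjoint from $s$ and essential in $F$. An innermost subdisc, or $D$ itself, compresses $F$. It lies in $W\setminus\phi_b$, since $F$ is incompressible in $N$. If its boundary is nonseparating, that boundary is $b$. Otherwise its boundary is $s=s_\epsilon$, and $\phi_b$ is parallel to $\epsilon$. In both cases $b$ is disjoint from $s$, a contradiction.
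\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Consider the following condition:
\[
(\ast)\qquad F\text{ is incompressible in }N\text{, and }\Gamma\text{ misses no meridional pair.}
\]
If $(\ast)$ holds, then the inequality and the finiteness statement follow from Lemma \ref{lem:dist} and Propositions \ref{prop:ineq} and \ref{prop:finite}. The inequality shows that $h$ is unbounded on every coiling family, so $(V,\psi)$ is not flat.

If $F$ is compressible, then $(V,\psi)$ is flat by Lemma \ref{lem:compress}. If $\Gamma$ misses a meridional pair $c,c'$, then $t_ct_{c'}^{-1}$ preserves $h$, and again $(V,\psi)$ is flat. Thus $(\ast)$ is equivalent to not being flat.

Finally, condition (1) of the theorem implies $(\ast)$ by Lemmas \ref{lem:embed} and \ref{lem:pair}, and condition (2) implies $(\ast)$ by Lemmas \ref{lem:compress} and \ref{lem:pair}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

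Suppose that $(V,\psi)$ is nontrivial and embeds in the unknot. Let $\U$ be the set of longitudes $b$, of all framings, for which $K_b$ is the unknot. By Lemma \ref{lem:embed}, its elements correspond bijectively to the embeddings in which $V$ is unknotted. If there is an embedding with $V$ knotted, then some $J_\epsilon$ is trivial, and $\U$ contains every longitude missing $\epsilon$. In particular, $\U$ is never empty. By Lemmas \ref{lem:embed} and \ref{lem:pair}, condition $(\ast)$ holds. By Corollary \ref{cor:curve} and Theorem \ref{thm:floer}(1),
\[
\U=\{\,b \text{ a longitude}: i(\Gamma,b)=1\,\}.
\]
So $\U$ is invariant under the twist about any curve missed by $\Gamma$.

\begin{lemma}\label{lem:framing}
Two elements of $\U$ with the same framing are disjoint, so each framing has at most two. If $a,b\in\U$ meet exactly once, then each of them is the only element of $\U$ with its framing.
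\end{lemma}

\begin{proof}
The first claim is Proposition \ref{prop:ineq}. For the second, let $\epsilon$ be the arc missing $a$ and $b$. Then $J_\epsilon$ is unknotted in two framings. By Theorem \ref{thm:KMS}(1) it is trivial, a core, or a $2$-cable of the core. So the rational closure of $\T_a$ along $s_\epsilon$ is the unlink, the Hopf link, or a $(2,\pm4)$ torus link.

Another element of $\U$ with the framing of $a$ would be disjoint from $a$. It would give a rational closure of the nontrivial 2-tangle $\T_a$ that is the unknot. This contradicts Theorem \ref{thm:2tangle}. The same argument applies to $b$.
\end{proof}

\begin{proposition}\label{prop:onearc}
If $\U$ contains longitudes of two different framings, then a single arc $\epsilon$ misses every element of $\U$.
\end{proposition}

\begin{proof}
\textbf{Case 1:} $\Gamma$ misses a separating curve $s_\epsilon$.

If some $a\in\U$ intersected $s_\epsilon$, then the curves $t_{s_\epsilon}^na$ would be infinitely many elements of $\U$ with one framing. This contradicts Lemma \ref{lem:framing}.

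\textbf{Case 2:} $\Gamma$ misses a meridian $c$ but no separating curve.

Take $a\in\U$ and use geodesic representatives. We claim that $i(a,c)=1$. This is clear if a loop of $\Gamma$ runs along $c$, so assume that $\Gamma$ is disjoint from $c$.

Suppose that $i(a,c)>1$. The algebraic intersection number is $\pm1$, so both signs occur. Hence at least two arcs of $a\cap F_c$ have both ends on a single copy of $c$. Since $a$ meets $\Gamma$ only once, one of these arcs is disjoint from $\Gamma$. A regular neighborhood of this arc and its copy of $c$ has a boundary component that is essential and nonperipheral in $F_c$. That curve is missed by $\Gamma$. It is not separating, by the assumption of this case, and it is not nonseparating, by $(\ast)$. This proves the claim.

Let $\epsilon$ be the arc missing $a$ and $c$. The curves $t_c^na$ lie in $\U$, miss $\epsilon$, and realize every framing. Consecutive ones meet once, so by Lemma \ref{lem:framing} they make up all of $\U$.

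\textbf{Case 3:} $\Gamma$ misses no curve.

Every complementary region of $\Gamma$ in $F$ is now a disc or a collar of a boundary component. Let $a,b\in\U$ have different framings, and perturb $\Gamma$ off the points of $a\cap b$. Each of $a,b$ meets $\Gamma$ once, so $\Gamma$ cuts it into a single arc in one region. The algebraic intersection number of $a$ and $b$ is nonzero. Hence the two arcs lie in the same region, and their endpoints are linked on the boundary circle of the region that runs along $\Gamma$.

Each of the two arcs cuts off a disc from the region, so it is parallel to an interval of this circle. Push the two intervals into the region, to different depths. Since their endpoints are linked, the resulting arcs cross exactly once. Thus $i(a,b)=1$.

It follows that any two different framings occurring in $\U$ are consecutive, so only two occur. By Lemma \ref{lem:framing}, $\U=\{a,b\}$, and we take $\epsilon$ to be the arc missing both.
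\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose there is more than one embedding. If all elements of $\U$ have the same framing, then no embedding has $V$ knotted. By Lemma \ref{lem:framing}, $\U$ consists of two disjoint curves. This is case (1).

Otherwise let $\epsilon$ be the arc of Proposition \ref{prop:onearc}. It is unique, since $\U$ contains curves of two slopes. Exactly one longitude of each framing misses $\epsilon$, so $\U$ corresponds to the set of framings in which $J_\epsilon$ is unknotted. Apply Theorem \ref{thm:KMS}(1). If $J_\epsilon$ is a $2$-cable of the core, then $\U$ has exactly two elements, of consecutive framings, and no embedding has $V$ knotted. This is case (2).

If $J_\epsilon$ is a core or is trivial, then $\U$ has exactly one element of each framing. Consider an embedding with $V$ knotted. By Lemma \ref{lem:embed}, its arc $\phi$ is parallel to an arc $\epsilon'$ with $J_{\epsilon'}$ trivial. Every longitude missing $\epsilon'$ lies in $\U$ and so misses $\epsilon$. Hence $\epsilon'=\epsilon$. This is case (3).

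The three cases are mutually exclusive, and Section \ref{sec:examples} realizes each of them.
\end{proof}

\section{Convexity and the Krebes 1-tangle}\label{sec:convex}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $x,v,y$ be the longitudes of $\phi_0,\phi_1,\phi_2$. Then $x$ and $y$ are distinct curves in $F_v$, and each separates the two copies $v_+,v_-$ of $v$. Use geodesic representatives. The curve $v$ cuts the loops of $\Gamma$ that cross it into $h(v)$ arcs in all.

An arc from $v_+$ to $v_-$ crosses both $x$ and $y$. An arc from $v_\pm$ to itself crosses each of $x,y$ an even number of times. It cannot avoid both, because two distinct curves fill a four-holed sphere, so the region of $F_v\setminus(x\cup y)$ containing $v_\pm$ is a collar. Each arc thus contributes at least $2$ to $i(\Gamma,x)+i(\Gamma,y)$. Hence $h(x)+h(y)\ge2h(v)$.

Now suppose that $(V,\psi)$ is nontrivial and $K(\phi)$ is the unknot. Let $v_0,\dots,v_n$ be a shortest sequence of successively disjoint longitudes from that of $\phi$ to that of $\phi'$. By Lemma \ref{lem:dist}, $n\ge\omega(\phi,\phi')\ge2$. By the first part, the sequence $h(v_j)$ is convex, and it begins with $h(v_0)=1$.

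The knots $K_{v_0}$ and $K_{v_2}$ are different rational closures of the nontrivial 2-tangle $\T_{v_1}$. By Theorem \ref{thm:2tangle}, $K_{v_2}$ is not the unknot, a trefoil, or the figure-eight knot. So $h(v_2)\ge5$, and convexity gives $h(v_2)-h(v_1)\ge2$. All later differences are also at least $2$. Therefore $h(v_n)\ge2n+1$. If $K_{v_n}$ were the figure-eight knot, this would force $n=2$, which we have excluded.
\end{proof}

As an illustration we recover Taylor's answer \cite[Theorem 1.2]{T} to a question of Krebes \cite{Kr}. We need two facts about the Krebes 1-tangle in its standard framing, both found in \cite[Section 9]{T}. First, some trivial arc $\phi'$ closes it to the figure-eight knot. Second, by a theorem of Abernathy \cite{Ab}, $K(\phi)$ has determinant divisible by $3$ whenever $\phi\cup\phi'$ has odd winding number in $W$.

\begin{corollary}[Taylor]
In its standard framing the Krebes 1-tangle has no unknot closure.
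\end{corollary}

\begin{proof}
A trivial 1-tangle has an unknot closure, and hence, by Lemma \ref{lem:compress}, a whole coiling family of them. Both parities of winding number occur in such a family, so the Krebes 1-tangle is nontrivial. If $K(\phi)$ were an unknot, Theorem \ref{thm:convex} would give $\omega(\phi,\phi')=1$. Then $\phi\cup\phi'$ would have odd winding number, contradicting Abernathy's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S. M. Abernathy, \emph{On Krebes' tangle}, arXiv:1208.3913.

\bibitem{AS} D. Auroux and I. Smith, \emph{Fukaya categories of surfaces, spherical objects, and mapping class groups}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{BS} S. Bleiler and M. Scharlemann, \emph{A projective plane in $\mathbb R^4$ with three critical points is standard. Strongly invertible knots have property P}, Topology \textbf{27} (1988).

\bibitem{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

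\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987).

\bibitem{dSRS} V. de Silva, J. W. Robbin and D. A. Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. \textbf{230} (2014).

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. \textbf{26} (1987).

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. \textbf{24} (2018).

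\bibitem{Ja} W. Jaco, \emph{Adding a 2-handle to a 3-manifold: an application to property R}, Proc. Amer. Math. Soc. \textbf{92} (1984).

\bibitem{J1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{J2} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem{KMS} M. Kouno, K. Motegi and T. Shibuya, \emph{Twisting and knot types}, J. Math. Soc. Japan \textbf{44} (1992).

\bibitem{Kr} D. A. Krebes, \emph{An obstruction to embedding 4-tangles in links}, J. Knot Theory Ramifications \textbf{8} (1999).

\bibitem{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. \textbf{165} (2007).

\bibitem{Li} W. B. R. Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. \textbf{267} (1981).

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

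\bibitem{LOT2} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{A faithful linear-categorical action of the mapping class group of a surface with boundary}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem{Ma} Y. Mathieu, \emph{Unknotting, knotting by twists on disks and property (P) for knots in $S^3$}, Knots 90, de Gruyter, 1992.

\bibitem{Mo} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971).

\bibitem{Ni} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. \textbf{170} (2007); erratum, \textbf{177} (2009).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem{T2} S. A. Taylor, \emph{Comparing 2-handle additions to a genus 2 boundary component}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{T} S. A. Taylor, \emph{Closures of 1-tangles and annulus twists}, arXiv:2506.11226.

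\bibitem{Za} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\bibitem{Zi} C. Zibrowius, \emph{Peculiar modules for 4-ended tangles}, J. Topol. \textbf{13} (2020).

\end{thebibliography}

\end{document}
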